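\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cX{\mathcal X}
\def\F{\mathbb F}
\def\T{\mathbb T}
\def\tq{{\tilde q}}

\title{Maximal Galois covers of the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article we study $\F_{q^2}$-maximal curves that are Galois covers of the projective line. We prove that such a curve, of genus $g$ and with Galois group $G$, is a Galois subcover of the Hermitian curve as soon as $g\ge\varepsilon q|G|$ and $|G|$ exceeds a constant depending only on $\varepsilon>0$. Nothing is assumed about $q$, the structure of $G$ or the equation of the curve, and the genus may be as small as a constant times $q$. In particular, the conclusion holds for every maximal Galois cover of the line of large degree in which a positive proportion of the rational places split completely. The Beelen--Montanucci curves show that the constant is at least of order $\varepsilon^{-3}$.
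\end{abstract}

\section{Introduction}

A projective, non-singular, absolutely irreducible curve $\cX$ of genus $g$ over $\F_{q^2}$ is called maximal if it has $q^2+1+2gq$ rational points. The basic example is the Hermitian curve
$$\cH_q:\ Y^q+Y=X^{q+1},$$
whose genus $q(q-1)/2$ is the largest possible. Its Galois subcovers are maximal too, and a central problem is to decide which maximal curves arise in this way.

Not all of them do. Giulietti and Korchm\'aros \cite{GK} found a maximal curve that is not covered by $\cH_q$ for $q=q_0^3$, $q_0>2$. It was generalized to $q=q_0^\nu$ with $\nu$ odd by Garcia, G\"uneri and Stichtenoth \cite{GGS} and by Beelen and Montanucci \cite{BM}, and to even $\nu$ by Ma and Wang \cite{MW1}. All these curves are Galois covers of the projective line. For instance, the curve of \cite{BM} has genus about $q_0^2q/2$ and is a Galois cover of the line with group $SL(2,q_0)$. In particular, no inequality $g\ge Cq$ forces a maximal curve to be a Galois subcover of $\cH_q$.

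In the other direction, Ma and Wang \cite{MW2} proved for $q\ge125$ that a maximal curve with $2g>q^{5/3}-2q+q^{2/3}$ is a Galois subcover of $\cH_q$. They also classified the maximal curves with more than $\sqrt q\,|\cX(\F_{q^2})|$ automorphisms. For smaller genera and smaller groups, the characterizations known to us require $q$ to be prime, or concern equations of a special shape or extremal situations; see for example \cite{FGT,GT}. The closest one is \cite[Theorem 6.1]{MW2}, on Galois covers of the line in which one place is totally ramified and \emph{all} other rational places split completely.

In this article we show that a positive proportion of split places is enough, whatever the group and the ramification. More precisely, for each $\varepsilon>0$ there is a constant $n_0(\varepsilon)$ with the following property. If $\cX$ is $\F_{q^2}$-maximal, $G\le Aut(\cX)$, the curve $\cX/G$ is rational and
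$$|G|\ge n_0(\varepsilon),\qquad g\ge\varepsilon q|G|,$$
then $\cX$ is a Galois subcover of $\cH_q$ (Theorem \ref{main}). For comparison, counting points gives $g\le q|G|$ for every such cover. The theorem covers Kummer extensions with arbitrary multiplicities, fibre products of Artin--Schreier curves and non-abelian covers, in all characteristics.

In Section \ref{group} we show that $G$ has a subgroup of bounded index contained in a one-dimensional algebraic group of projectivities. The orbits of this group sweep out a surface through $\cX$. In Section \ref{rational} we show that the hyperplane sections of this surface which osculate $\cX$ are rational. In Section \ref{cover} we use them to write down a covering by $\cH_q$. The rationality of such sections, detected by their tangent directions, is also a key step in \cite{MW2}. There the surface has degree at most about $q^{1/3}$, while here its degree can be of order $q$, and we use an auxiliary polynomial in the style of Stepanov. Approximating a large finite linear group by an algebraic group is an idea of Larsen and Pink \cite{LP}. Lemma \ref{redei} is in the spirit of R\'edei's theory of lacunary polynomials.

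\section{Preliminaries}\label{prelim}

We write $p$ for the characteristic, $k=\overline{\F}_q$, and $\Phi$ for the $q^2$-Frobenius map. For a point $P$ of a projective space, $P^q$ is obtained by raising its coordinates to the $q$-th power. We use the following two results.

\begin{theorem}[\cite{KT}; see also {\cite[Section 2.1]{MW2}}]\label{embed}
An $\F_{q^2}$-maximal curve $\cX$ embeds over $\F_{q^2}$ as a non-degenerate curve of degree $q+1$ in a projective space, in such a way that for every point $P$ of $\cX$, over any field containing $k$, the hyperplane $\sum P_i^qX_i=0$ cuts out $qP+\Phi(P)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem B, Lemmas 2.2 and 2.3]{MW2}}]\label{rigid}
Let $q>2$ and let $\cX$ be $\F_{q^2}$-maximal with $2g\ge3q$. If there is a non-constant morphism $\cH_q\to\cX$ over some algebraically closed field containing $k$, then $\cX$ is a Galois subcover of $\cH_q$ over $\F_{q^2}$.
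\end{theorem}

We regard $\bar\cX=\{P^q:P\in\cX\}$ as a curve in the dual projective space and write $h(R,S)=\sum R_iS_i$. For $R\in\cX$ and $S\in\bar\cX$ we have
\begin{equation}\label{incidence}
h(R,S)=0\quad\text{if and only if}\quad S=R^q\ \text{ or }\ R=S^q,
\end{equation}
and the roles of $\cX$ and $\bar\cX$ are symmetric. If $g\ge2$, every automorphism $\sigma$ of $\cX$ is defined over $\F_{q^2}$ by \cite[Theorem 3.10]{GSY}. It therefore permutes the divisors $qP+\Phi(P)$ and is induced by a projectivity. We let projectivities act contragrediently on the dual space, so that $\sigma(P^q)=(\sigma P)^q$.

By a \emph{$q$-form} we mean a form $\sum a_{ij}X_i^qX_j$. Over an algebraically closed field, all $q$-forms with invertible matrix in a given number of variables are equivalent, by Lang's theorem. Hence a ternary $q$-form with invertible matrix defines a copy of $\cH_q$. Also, a non-zero binary $q$-form with at least three distinct zeros is proportional to $s^q-s$ in a suitable coordinate $s$.

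Until Theorem \ref{main}, we fix $\varepsilon>0$ and a sequence of maximal curves $\cX$, over varying fields $\F_{q^2}$, with groups $G\le Aut(\cX)$ such that
\begin{equation}\label{hyp}
\cX/G\text{ is rational},\qquad g\ge\varepsilon q|G|,\qquad |G|\to\infty .
\end{equation}
Then $|G|=O(q)$, so $q\to\infty$. We also fix a non-principal ultrafilter on the index set. All statements are meant for almost all members of the sequence, and ``bounded'', $O$ and $o$ refer to the ultrafilter. Zariski closures are taken over the ultraproduct of the fields $k$. Thus the closure of a set in a space of bounded dimension is cut out by the polynomials of bounded degree that vanish on it.

We put $K=k(\cX)$ and $K^G=k(z)$, with $z$ defined over $\F_{q^2}$. Further, $x$ denotes the vector of coordinate functions divided by a linear form, and $V\subset K$ is the $k$-span of its entries. The corresponding objects on $\bar\cX$ carry a bar. The degree of a function is the degree of its pole divisor.

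\section{The structure of the group $G$}\label{group}

We start by showing that the orbits of $G$ behave like curves of bounded degree.

\begin{lemma}\label{growth}
For fixed $j\ge1$, every $G$-orbit on $\cX$ or $\bar\cX$ imposes at most $3j/\varepsilon$ conditions on forms of degree $j$.
\end{lemma}

\begin{proof}
Let $W$ be the $k(z)$-span of $V$, and $W^j$ the span of its $j$-fold products. The generic orbit on $\cX$ imposes $\dim_{k(z)}W^j$ conditions, and no orbit imposes more.

Let $J$ be the largest integer with $J(q+1)<g-1$. If $W^J=K$, then the bundle $z_*\mathcal O_\cX(J)$ on $\mathbb P^1$ is generically generated by global sections, so $H^1(\mathcal O_\cX(J))=0$. This contradicts the Riemann--Roch theorem. Hence $W^J\ne K$.

Let $ij\le J$ and let $L=\{u\in K:uW^{ij}\subset W^{ij}\}$, a proper subfield of $K$. The linear Kneser theorem \cite{HLX} states that, in a separable extension, $\dim W_1W_2\ge\dim W_1+\dim W_2-\dim L$ if $L$ is the stabilizer of $W_1W_2\neq0$. We apply it to $W^{(i-1)j}$ and $W^jL$. Since $W^j$ contains $1$ and generates $K$, we have $\dim W^jL\ge2\dim L$. Therefore
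$$\dim W^{ij}\ge\dim W^{(i-1)j}+\tfrac12\dim W^j.$$
It follows that $|G|\ge\frac12\lfloor J/j\rfloor\dim W^j$, while $J\ge(\varepsilon-o(1))|G|$. The same proof applies to $\bar\cX$.
\end{proof}

\begin{lemma}\label{algebra}
The matrices representing the elements of $G$ span a $k$-algebra $\Lambda$ of dimension at most $9/\varepsilon^2$.
\end{lemma}

\begin{proof}
Choose a matrix for each $\sigma\in G$ and consider the vector $\mathbf h=(h(\sigma x,\bar x))_{\sigma\in G}$ of functions on $\cX\times\bar\cX$. Since both curves are non-degenerate, its entries span a $k$-space of dimension $\dim\Lambda$. By the Wronskian criterion, this is the rank of the family $D^{(a)}\bar D^{(b)}\mathbf h$, where $D^{(a)}$ and $\bar D^{(b)}$ are the Hasse derivatives with respect to $z$ and $\bar z$.

Over $\bar K$ the entries span a space of dimension at most $3/\varepsilon$, by Lemma \ref{growth} with $j=1$. Hence, for all but at most $3/\varepsilon$ values of $a$, the vector $D^{(a)}\mathbf h$ is a combination of the $D^{(a')}\mathbf h$ with $a'<a$. For such $a$, Leibniz's rule expresses $D^{(a)}\bar D^{(b)}\mathbf h$ through derivatives of smaller total order. The same holds with $a$ and $b$ interchanged, and the lemma follows.
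\end{proof}

Let $\hat G$ be the Zariski closure of $G$ in $\Lambda^*/k^*$ and let $\T$ be its identity component. We put $N=G\cap\T$ and $n=|N|$. Then $N$ is normal of bounded index in $G$ and dense in $\T$, and $n\to\infty$.

\begin{proposition}\label{dimone}
The group $\T$ has dimension one.
\end{proposition}

\begin{proof}
By Lemma \ref{growth}, the $\T$-orbit of any point of $\cX$ or $\bar\cX$ has dimension at most one. Let $P\in\cX$ have trivial stabilizer in $G$, so that $\T P$ and $\T P^q$ are curves. By \eqref{incidence}, $h$ vanishes on the orbit of the pair $(P,P^q)$, but not on all of $\T P\times\T P^q$. So the orbit of the pair is a curve, and the stabilizers of $P$ and $P^q$ in $\T$ have the same identity component. Likewise, so do those of $P^q$ and $\Phi(P)$.

This holds for every such $P$. Hence this identity component fixes the whole $\Phi$-orbit of $P$, which we may choose of length greater than $2(q+1)$. The fixed locus of a projectivity is cut out by quadrics, so the identity component fixes $\cX$ pointwise and is trivial. Thus $\dim\T=\dim\T P=1$.
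\end{proof}

So $\T$ is $\mathbb G_a$ or $\mathbb G_m$, embedded by a matrix representation $\gamma(\lambda)$ whose entries are Laurent polynomials of bounded degree. When we treat both cases together, we write the group law multiplicatively.

Let $\gamma^{(q)}$ be obtained by raising the coefficients of $\gamma$ to the $q$-th power. The embedding $\lambda\mapsto\gamma^{(q)}(\lambda)^{-\mathsf T}$ has bounded degree and sends $a^q$ to the projectivity $\gamma(a)$ for all $a\in N$. It therefore has image $\T$ and differs from $\gamma$ by an automorphism. After rescaling $\lambda$ in the additive case, we obtain the equality of projectivities
\begin{equation}\label{frob}
\gamma^{(q)}(\lambda^q)^{-\mathsf T}=\gamma(\lambda^{\tq}),
\end{equation}
where $\tq=q$ if $\T=\mathbb G_a$ and $\tq=\pm q$ if $\T=\mathbb G_m$. In the second case $n$ divides $\tq-1$. In the first case $N\subset\F_q$, and we put $A(Y)=\prod_{a\in N}(Y-a)\in\F_q[Y]$. Then $Y^q-Y=A_1\circ A=A\circ A_1$ for an additive polynomial $A_1$.

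Let $E$ be the field of functions that are rational expressions of bounded degree in boundedly many elements of $V$. Its elements have degree $O(q)$. A homogeneous relation of bounded degree among linear forms on $\cX$ is carried to a relation by $G$, hence by $\hat G$. Thus $\hat G$ acts on $E$.

Let $G'\supset N$ be the subgroup of $G$ acting trivially on $E^\T$, and put
$$\cB=\cX/G',\qquad r=[G':N].$$
The field $k(\cB)$ is generated by $z$, which has bounded degree on $\cB$, and a suitable element of $E^\T$, which has degree $O(q/n)$ on $\cB$. Hence $g(\cB)=o(q)$.

\begin{proposition}\label{cases}
There is $y\in E$ with $y\circ\gamma(\lambda)=\lambda y$ and $K=k(\cB)(y)$. Moreover, one of the following holds, with $f\in k(\cB)$.
\begin{itemize}
\item[\rm(A)] $\T=\mathbb G_a$, the group $G'$ is generated by $N$ and $\sigma:y\mapsto\zeta y$ with $\zeta\in\F_q$ of order $r$, and $A(y)^r=f$. Further, $G$ fixes a rational point $P_\infty$, and $N$ acts freely outside $P_\infty$.
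\item[\rm(M)] $\T=\mathbb G_m$, $r=1$ and $y^n=f$.
\item[\rm(D)] $\T=\mathbb G_m$, $r=2$, the group $G'$ is generated by $N$ and $\sigma:y\mapsto c/y$ with $c\in E^\T$, and $y^n+(c/y)^n=f$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\T=\mathbb G_m$. The differences of its weights generate $\mathbb Z$, so a suitable monomial in eigenforms gives $y$, and $E=E^\T(y)$. Each $\sigma\in G'$ normalizes $\T$, so $\sigma y=cy^{\pm1}$ with $c\in E^\T$. If the exponent is $+1$, then $c$ is a root of unity and $\sigma=\gamma(c)\in N$. This gives (M) or (D).

Let $\T=\mathbb G_a$. Since $\cX$ has $p$-rank zero, an automorphism of order $p$ has exactly one fixed point \cite[Lemma 11.129]{HKT}. This gives $P_\infty$. We normalize $x$ and $\bar x$ by $h(x,P_\infty^q)=h(P_\infty,\bar x)=1$, so that $\hat G$ acts on the ring $k[V]\subset E$. By the local slice lemma for $\mathbb G_a$-actions on a domain \cite{CML}, there are $y_0\in k[V]$ and a non-zero additive polynomial $\pi\in E^\T[\lambda]$ with
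$$y_0\circ\gamma(\lambda)=y_0+\pi(\lambda),\qquad k[V]\subset E^\T[y_0].$$
Each $\sigma\in G'$ acts on this polynomial ring by $y_0\mapsto\zeta_\sigma y_0+a_\sigma$. The kernel $U$ of $\sigma\mapsto\zeta_\sigma$ is a $p$-group containing $N$.

We claim that there is $v\in V$ such that $\sigma v-v$ is constant for all $\sigma\in U$, and not always zero. Let $u$ be a local parameter of $\bar\cX$ at $P_\infty^q$ and expand
$$h(x,\bar x)=u^{-q-1}(v_0+v_1u+\cdots),\qquad v_i\in V,\quad v_0\in k^*.$$
This function is invariant under the $p$-group $U$. Write $\sigma u=u(1+b_\sigma u^j+\cdots)$, with $j\ge1$ chosen so that not all $b_\sigma$ vanish. Comparing coefficients gives $\sigma v_j-v_j=b_\sigma v_0$, which proves the claim.

Write $v=\psi(y_0)$, with $\psi$ a non-constant polynomial over $E^\T$. By the density of $N$, we have $v\circ\gamma(\lambda)-v=\pi_0(\lambda)\in k[\lambda]$, so $\pi_0=\psi\circ\pi-\psi(0)\ne0$. The roots of $\pi$ thus lie in $k$, and they act trivially on $V$. Since $\gamma$ is a closed immersion, $\pi$ is separable and has no non-zero root. So $\pi=e\lambda$, and we put $y=y_0/e$. For $\sigma\in U$ we get $\pi_0(a_\sigma/e)=\sigma v-v\in k$. Hence $a_\sigma/e\in k$ and $\sigma\in N$. Therefore $G'/N$ is cyclic of order prime to $p$. Adding a suitable element of $E^\T$ to $y$ gives (A).
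\end{proof}

In case (A) we choose $z$ with its only pole at $P_\infty$.

\section{A rational curve osculating $\cX$}\label{rational}

Define $\bar y\in\bar K$ by $\bar y(R^q)=y(R)^\tq$. By \eqref{frob}, it has the same equivariance as $y$ for the contragredient action. The points $\gamma(y)^{-1}x$ and $\gamma(\bar y)^{\mathsf T}\bar x$ are $\T$-invariant. They define morphisms $\iota$ and $\bar\iota$ from $\cB$ and $\bar\cB$ to the two projective spaces, of degree $O(q/n)=o(q)$. We put
$$H(t,b,\bar b)=h\bigl(\gamma(t)\iota(b),\bar\iota(\bar b)\bigr).$$
Then $h(x,\bar x)$ is proportional to $H(y/\bar y,b,\bar b)$.

Suppose that $\T=\mathbb G_m$. Call $b\in\cB(k)$ \emph{good} if $\iota(b)$ has non-zero components in both the lowest and the highest weight space. All but $o(q)$ points are good. Over a good point, a zero of $y$ is a $\T$-fixed point of lowest weight, and a pole is one of highest weight. If $R,R'\in\cX$ are fixed points of different weights, then $h(R,S)h(R',S)=0$ for each fixed $S\in\bar\cX$. By \eqref{incidence}, there are then at most four fixed points. Inverting $\lambda$ and $y$ if necessary, we may therefore assume that
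\begin{equation}\label{fewpoles}
\text{the poles of $y$ lie over $o(q)$ points of $\cB$.}
\end{equation}

We return to the general case. Let $P$ be a generic point of $\cX$ over $k$, and let $\Omega$ be an algebraic closure of $k(P)$. Put $Q=P^q$ and let $\bar b$ be its image in $\bar\cB$. Consider the curve over $\Omega$
$$\cD=\{(R,\mu)\in\cX\times\T:\ h(\gamma(\mu)^{-1}R,\bar\iota(\bar b))=0\}.$$
Its fibres over $\T$ are hyperplane sections of $\cX$, so $\mu$ has degree $q+1$. For $\sigma\in G'$,
\begin{equation}\label{fibre}
\text{the fibre over }\mu=\bar y(\sigma Q)\text{ is }\ q\,\sigma P+\sigma\Phi(P).
\end{equation}

\begin{lemma}\label{irred}
The curve $\cD$ is integral, separable over $\cX$, and non-singular along the fibres \eqref{fibre}.
\end{lemma}

\begin{proof}
Let $\xi$ span the Lie algebra of $\T$. We claim that $h(\xi P,P^q)\ne0$. Otherwise $h(\xi R,R^q)=0$ for all $R$, and $h(\xi R,P^q)=h(\xi R,P^q-R^q)$ vanishes to order at least $q$ at $R=P$. Since $g>0$, the only hyperplane section containing $qP$ is $qP+\Phi(P)$. So the generic point $Q$ of $\bar\cX$ is an eigenvector of $\xi^{\mathsf T}$. Then $\xi$ is scalar, a contradiction.

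Put $\mu_0=\bar y(Q)$. By the claim, $\cD$ is \'etale over $\cX$ at $(P,\mu_0)$, and it is \'etale over $\T$ at $(\Phi(P),\mu_0)$. The same holds with $\sigma P$ in place of $P$. Each component of $\cD$ is finite over $\T$, so it contains one of the two points over $\mu_0$. If there were two components, the one through $(\Phi(P),\mu_0)$ would be the graph of a morphism $\T\to\cX$, which is necessarily constant. This contradicts \eqref{fibre}.
\end{proof}

On $\cD$ the function $t=y/\mu$ satisfies $H(t,b,\bar b)=0$. Thus $H$ is irreducible and separable in $t$ over $\Omega(\cX)$, of some bounded degree $d$. From now on we use non-singular projective models. Let $\cC$ be the curve with function field $\Omega(\cB)(t)$. Then $\cD\to\cC$ is Galois with group $G'$. We put
$$\cD_0=\cD/N,\qquad w=A(\mu)\ \text{ if }\T=\mathbb G_a,\qquad w=\mu^n\ \text{ if }\T=\mathbb G_m.$$
Then $\Omega(\cD_0)=\Omega(\cC)(w)$ has degree $r$ over $\Omega(\cC)$ and degree $q+1$ over $\Omega(w)$. In case (A),
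\begin{equation}\label{divisible}
\text{every pole of $w$ not lying over $P_\infty$ has order divisible by $n$,}
\end{equation}
because $N$ acts freely there.

\begin{lemma}\label{genus}
We have $2gd\le(2r-1+o(1))\,nq$.
\end{lemma}

\begin{proof}
Since $t$ has degree $o(q)$ on $\cC$, Castelnuovo's inequality \cite[Theorem 3.11.3]{Sti} gives $g(\cC)=o(q)$, and then $g(\cD_0)\le(r-1)q+o(q)$. The function $w$ has $o(q)$ distinct poles. This follows from \eqref{divisible} if $\T=\mathbb G_a$, and from \eqref{fewpoles} and $w=y^n/t^n$ if $\T=\mathbb G_m$. In both cases each character of $\cD\to\cD_0$ has a conductor of degree at most $q+o(q)$. Hence
$$d(2g-2)\le2g(\cD)-2\le n\bigl(2(r-1)q+q+o(q)\bigr).\qedhere$$
\end{proof}

The next lemma bounds the degree of a root of a polynomial from below after the substitution $z=\bar z^q$, even if the polynomial becomes reducible.

\begin{lemma}\label{height}
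Let $F\in k[Y,z,\bar z]$ be irreducible, of bounded degree $d_0\ge1$ in $Y$, degree $a$ in $z$ and degree $o(q)$ in $\bar z$. Let $F(\theta,\bar z^q,\bar z)=0$ and put $\eta=\deg\theta/\deg\bar z$, computed in $k(\bar z,\theta)$. Then $d_0\eta\ge(a_0-o(1))q$ for every bounded integer $a_0$ with $1\le a_0\le a$.
\end{lemma}

\begin{proof}
We may assume that $\eta=O(q)$. Put $d_1=[k(\bar z,\theta):k(\bar z)]\le d_0$ and fix a large integer $I$. Consider polynomials $F_1$ of degree less than $I$ in $Y$, less than $a_0$ in $z$, and at most $\delta$ in $\bar z$. The functions $F_1(\theta,\bar z^q,\bar z)$ lie in a Riemann--Roch space of dimension at most $d_1(I\eta+a_0q+\delta)+1$. Hence there is $F_1\ne0$ with $F_1(\theta,\bar z^q,\bar z)=0$ and
$$\delta\le\frac{d_1(I\eta+a_0q)}{Ia_0-d_1}+1.$$
Since $a_0\le a$, the polynomial $F$ does not divide $F_1$. Their resultant in $Y$ is therefore non-zero, of degree at most $d_0\delta+o(q)$ in $\bar z$. Modulo $z-\bar z^q$ the two polynomials have a common factor of degree $d_1$, so the Sylvester matrix has corank at least $d_1$. Thus $(z-\bar z^q)^{d_1}$ divides the resultant, and $d_1q\le d_0\delta+o(q)$. Since $I$ is arbitrary, the lemma follows.
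\end{proof}

Let $M=k(\cB\times\bar\cB)(t)$, a separable extension of $k(z,\bar z)$ of bounded degree. We put $\phi=\partial t/\partial\bar z$ if $\T=\mathbb G_a$, and $\phi=t^{-1}\partial t/\partial\bar z$ if $\T=\mathbb G_m$.

\begin{proposition}\label{line}
The function $\phi$ has degree one on $\cC$. In particular $\cC$ and $\cB$ are rational.
\end{proposition}

\begin{proof}
The minimal equation of $t$ over $k[z,\bar z]$ has degree $o(q)$ in $z$ and in $\bar z$. By implicit differentiation and elimination, so has the minimal equation $F$ of $\phi$. With $d_0$ and $a$ as in Lemma \ref{height}, we have
\begin{equation}\label{ratio}
\deg_\cC\phi=\frac a{d_0}\deg_\cC z,\qquad\deg_\cC z=\frac{d|G|}{rn}.
\end{equation}

For $S\in\bar\cX$, the pair $(S^q,S)$ gives a point of the surface $H=0$ with $t=y(S^q)/\bar y(S)$. For generic $S$ we have $\partial H/\partial t\ne0$ at this point, by the claim in Lemma \ref{irred} applied to $\bar\cX$. Functions of $S^q$ have zero derivative. Hence $\phi$ restricts along these points to
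$$\theta=-\frac{d\bar y}{d\bar z}\qquad\text{or}\qquad\theta=-\frac1{\bar y}\frac{d\bar y}{d\bar z},$$
respectively. So $F(\theta,\bar z^q,\bar z)=0$, and $\theta$ has degree at most $2g+O(q)$ on $\bar\cX$.

If $\deg_\cC\phi\ge2$, then Lemma \ref{height} with $a_0=\min(a,2d_0)$ and \eqref{ratio} give $2gd\ge(2r-o(1))nq$. This contradicts Lemma \ref{genus}.

If $\phi$ is constant on $\cC$, then $a=0$, so $\theta$ has degree $o(q|G|)=o(g)$ on $\bar\cX$. Every $v\in\bar V$ is a rational function of bounded degree in $\bar y$, with coefficients of degree $o(q)$ on $\bar\cB$. Since $g(\bar\cB)=o(q)$, the function $dv/d\bar z$ then has degree $o(g)$ as well. However, $\bar\cX$ is non-singular, so the differentials $dv$ have no common zero, and the quotient of two general ones has degree at least $2g-2$. This is again a contradiction.
\end{proof}

The proof is symmetric in $\cX$ and $\bar\cX$. So the corresponding derivative with respect to $z$ has degree one on the generic fibre of $M$ over $\cB$.

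\section{$\cX$ is a Galois subcover of the Hermitian curve}\label{cover}

We now show in each case of Proposition \ref{cases} that $\Omega(\cX)$ is contained in a Hermitian function field.

Since $\cC\cong\mathbb P^1$, the function $w$ satisfies an irreducible equation $\Xi(w)=0$ of degree $r$, whose coefficients are binary forms of degree $q+1$. The leading and the constant coefficient cut out the images in $\cC$ of the poles and the zeros of $w$. Let $w_0,\dots,w_{r-1}$ be the $r$ distinct values of $w$ on the fibres \eqref{fibre}, with $w_0$ corresponding to $\sigma=1$. Each form $\Xi(w_i)$ has a zero of order at least $q$, so it is a $q$-form. By interpolation,
\begin{equation}\label{qforms}
\text{all coefficients of the remainder of $\Xi(W)$ modulo $\textstyle\prod_i(W-w_i)$ are $q$-forms.}
\end{equation}
We write $qs_0+s_1$ for the divisor of $\Xi(w_0)$. Neither point lies over $\cB(k)$, and $t(s_0)=y(P)/\bar y(Q)$.

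If $r=2$, the invariance of $h$ under $\sigma$ gives an automorphism of $\cC$ over $\cB$, which we also call $\sigma$. It sends $t$ to $-t$ in case (A), and to $c/(\bar ct)$ in case (D), where $\bar c=\bar y(Q)\bar y(\sigma Q)\in k(\bar b)$.

\begin{proposition}\label{A1}
In case {\rm(A)} with $r=1$, the curve $\cX$ is covered by $\cH_q$ over $\Omega$.
\end{proposition}

\begin{proof}
By Proposition \ref{line}, $z=\Theta_1(\phi)/\Theta_2(\phi)$ with coprime polynomials $\Theta_i$ over $k(\bar\cB)$, whose larger degree is $e=\deg_\cC z$. Since $\Theta_1-z\Theta_2$ divides $F$, Gauss's lemma shows that the coefficients can be taken of degree $o(q)$ on $\bar\cB$. Now $\theta\in k(\bar\cB)$ and $\bar z^q=\Theta_1(\theta)/\Theta_2(\theta)$. Hence, on $\bar\cB$,
$$e\deg\theta=q\deg\bar z+o(q).$$
The cover $\bar\cX\to\bar\cB$ is unramified outside the unique pole of $\bar z$. So the other poles of $\theta=-d\bar y/d\bar z$ have total order $o(q)$ on $\bar\cB$. Comparing orders at the pole of $\bar z$ gives $\deg\Theta_1-\deg\Theta_2=e$. Thus $z$ is a polynomial in $s=\phi$, and $s=\infty$ is the only point of $\cC$ over $P_\infty$.

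By \eqref{divisible} we can write $w-w_0=\kappa(s-s_0)^q(s-s_1)/D(s)^n$ with $D$ a polynomial and $\kappa\in\Omega^*$. At a root of $D$ of multiplicity $j$, the differential $dw=\kappa(s-s_0)^qds/D^n$ has a pole of order $nj$. But $dw=A'(0)\,d\mu$ has a pole of order at most $j+1$ there. Hence we may take $D=1$. Putting $\mu=A_1(Y)$, we see that $\cD$ is covered by the Hermitian curve $Y^q-Y=w_0+\kappa(s-s_0)^q(s-s_1)$.
\end{proof}

\begin{proposition}\label{A2}
In case {\rm(A)} with $r\ge2$, the curve $\cX$ is covered by $\cH_q$ over $\Omega$.
\end{proposition}

\begin{proof}
Put $u=A(t)$, so that $\Xi(W)=D\cdot((W+u)^r-f)$ for a form $D$. By \eqref{qforms}, both $Du$ and $Du^{r-1}$ are $q$-forms. The function $t$ is non-constant, since $\phi$ is. So $Du$ has at least $n$ distinct zeros, and all its zeros are simple.

Write $D=D_1D_2^n$, where the form $D_2$ is the denominator of $t$. Then $D_1$ divides $Du$, so by \eqref{divisible} it vanishes only over $P_\infty$, and its degree is bounded. Since $\deg D_1\equiv1\pmod n$, the form $D_1$ is linear. In a suitable coordinate $s$ with pole at the zero of $D_1$, we get $A(t)=\kappa(s^q-s)/D_2^n$. Differentiating gives $A'(0)t'=-\kappa/D_2^n$. So $D_2$ has no finite zero, and we may take $D_2=1$.

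Now $t$ is a polynomial of degree less than $q$ that maps $\F_q$ into $N\subset\F_q$. Hence $t\in\F_q[s]$ and $\kappa\in\F_q$. Rescaling $s$, we have $u=s^q-s$. Since $u^{r-1}$ has degree at most $q+1$, it follows that $r=2$ and $p$ is odd. After a translation, $\sigma s=-s$. These two conditions determine $s$ uniquely.

By \eqref{qforms}, the $\sigma$-invariant function $u^2-f+w_0^2$ equals $\alpha s^{q+1}+\alpha'$ for some $\alpha,\alpha'\in\Omega$. Thus
$$\Xi(w_0)=\alpha s^{q+1}+2w_0(s^q-s)+\alpha'=\alpha(s-s_0)^q(s-s_1),$$
and $\alpha s_0^q=2w_0$. On the other hand, put $e=A(y(P))$. Then $w_0=e^q$ and $s_0^q-s_0=u(s_0)=e-e^q$. Hence $s_0+e\in\F_q$, and so
$$w_0(1+2/\alpha)=(s_0+e)^q\in\F_q.$$
An automorphism of $\Omega$ over $k(\bar b)$ sending $Q$ to $\sigma Q$ extends to $\Omega(\cC)$, fixing $k(\cB)$ and $t$. It fixes $s$ and $\alpha$, and it sends $w_0$ to $-w_0$. Therefore $\alpha=-2$, and $f=s^{2q}+s^2+\alpha''$ with $\alpha''\in\Omega$.

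Put $v=s^2$ and $y=A_1(Y)$. Then $\Omega(\cX)\subset\Omega(v,Y)$ and $(Y^q-Y)^2=v^q+v+\alpha''$. With $v_1=v-Y^2$, this is the Hermitian curve $v_1^q+v_1+\alpha''=-2Y^{q+1}$.
\end{proof}

\begin{proposition}\label{M1}
In case {\rm(M)}, the curve $\cX$ is covered by $\cH_q$ over $\Omega$.
\end{proposition}

\begin{proof}
By \eqref{hyp} and the Riemann--Hurwitz formula, $\cX\to\cB$ has at least $(2\varepsilon-o(1))q$ branch points. By \eqref{fewpoles}, at least $\varepsilon q$ of them are good points lying under zeros of $y$. So $\cX$ has at least $\varepsilon q$ fixed points, and all fixed points have the lowest weight.

Let $h_0$ be the part of $h$ of lowest weight. Then $h_0(R,S)=h(R,S)$ whenever $R$ or $S$ is fixed. By \eqref{incidence}, the divisor of $h_0$ on $\cX\times\bar\cX$ contains no fibre of either projection. Normalize $H=H_0+H_1t+\cdots$ with $H_0\neq0$, and let $Z$ be the divisor of $H_0$ on $\cB\times\bar\cB$ with all fibres removed. The divisor of $h_0$ is the pullback of $Z$. Hence $Z$ has bidegree $(\ell,\ell)$ with $\ell=(q+1)/n$. In particular $\tq=-q$.

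For a fixed point $R$, the divisor $qR+\Phi(R)$ is thus a pullback from $\cB$, so $\Phi(R)=R$. If $R$ lies over $b$, it follows that every component of $Z$ passes through $(b,b^q)$.

The poles of $w$ lie over the zeros of $h_0(\cdot,Q)$, so they do not lie over $\cB(k)$. As $w=f/t^n$, they are zeros of $t$. Since $\deg w=q+1$, one of them has order prime to $p$. This gives a prime divisor $\mathcal E$ of $M$, lying over a component $\Delta$ of $Z$, along which $dt/t$ has a simple pole with non-zero residue.

One of the two logarithmic partial derivatives of $t$ has a pole along $\mathcal E$, say $\phi$. By Proposition \ref{line}, $\mathcal E$ is birational to $\bar\cB$. Then $(dt/t)\wedge d\bar z$ has a pole along $\mathcal E$, so the other derivative has one too, and $\mathcal E$ is birational to $\cB$. Hence $\Delta$ has bidegree $(1,1)$ in $\mathbb P^1\times\mathbb P^1$. Any other component of $Z$ would meet $\Delta$ in at least $\varepsilon q>2\ell$ points. Therefore $Z=\ell\Delta$.

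We restrict the equation $H=0$ to the curve of points $(b,b^q)$, which is transversal to $\Delta$ and on which $t=y^{q+1}=f^\ell$. At all but $o(q)$ of the good points under zeros of $y$, the function $H_0$ has order exactly $\ell$, while $t$ has order at least $\ell$. So $H_1$ does not vanish there, and hence does not vanish on $\Delta$. Thus $t$ has only one zero on $\cC$ over $\Delta$, and $w$ has only one pole.

Placing this pole at $s=\infty$ and putting $\mu=Y^\ell$, we see that $\cD$ is covered by the Hermitian curve $Y^{q+1}=w_0+\kappa(s-s_0)^q(s-s_1)$.
\end{proof}

For the last case we need a lemma on binary forms.

\begin{lemma}\label{redei}
Let $\beta_1,\beta_2$ be binary forms of degree $q+1$ over $\Omega$, with $o(q)$ distinct zeros and with $\beta_1-\beta_2=s^q-s$. Suppose that $\beta_1/\beta_2$ is an $n$-th power, with $p\nmid n$, and has boundedly many zeros and poles of order prime to $p$. Then each $\beta_i$ is divisible by the $q$-th power of a linear form.
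\end{lemma}

\begin{proof}
Let $\pi\le q$ be the largest power of $p$ such that the two partial derivatives of each $\beta_i$ are $\pi$-th powers, say $u_i^\pi$ and $v_i^\pi$. Put $e_i=\gcd(u_i,v_i)$. By Euler's relation $\beta_i=e_i^\pi c_i$, and $c_i$ is squarefree. Hence $\deg e_i=(1-o(1))q/\pi$. Since $\beta_1-\beta_2$ is squarefree, $e_1$ and $e_2$ are coprime. If $\pi=q$ we are done, so suppose that $\pi<q$.

Then $u_1-u_2$ and $v_1-v_2$ are $p$-th powers. So $u_1,v_1$ have the same partial derivatives as $u_2,v_2$, and one of these derivatives is non-zero. It has degree less than $q/\pi$ and vanishes to order at least $j-1$ at each $j$-fold zero of $e_1e_2$. Hence $e_1e_2$ has at least $(1-o(1))q/\pi$ distinct zeros. In particular $\pi>1$.

The zeros and poles of $c_1/c_2$ are now precisely the points where $\beta_1/\beta_2$ has order prime to $p$, so $c_1/c_2$ has bounded degree. Every other zero of $e_1e_2$ has multiplicity divisible by $n$. This gives $(1-o(1))q/\pi\le O(1)+2q/(\pi n)$. So $q/\pi$ is bounded, and $\deg e_i=q/\pi$.

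For all but $o(q)$ elements $s\in\F_q$ we have $(e_1/e_2)(s)^\pi=(c_2/c_1)(s)$, and therefore
$$(e_1/e_2)^{(q)}(s)=(c_2/c_1)(s)^{q/\pi},$$
where the superscript $(q)$ acts on coefficients. Both sides have bounded degree, so this is an identity. Thus each $e_i$ is the $(q/\pi)$-th power of a linear form, and the conclusion follows.
\end{proof}

\begin{proposition}\label{M2}
In case {\rm(D)}, the curve $\cX$ is covered by $\cH_q$ over $\Omega$.
\end{proposition}

\begin{proof}
Put $u=\bar ct^2/c$ and $e=y(P)^2/c(P)$. Then $e$ is transcendental over $k$, $\sigma u=1/u$ and $u(s_0)=e^{1-\tq}$. So $u$ is non-constant. Since $t^nw^2-fw+c^nt^{-n}=0$, we have
$$\Xi(W)=\beta_1W^2-\beta_3W+\bar c^{\,n}\beta_2,\qquad\beta_1/\beta_2=u^n.$$
By \eqref{fewpoles} and $\sigma y=c/y$, both the zeros and the poles of $y$ lie over $o(q)$ points of $\cB$. Hence $\beta_1$ and $\beta_2$ have $o(q)$ distinct zeros. As $w_0w_1=\bar c^{\,n}$, \eqref{qforms} shows that $\beta_1-\beta_2$ and $(w_0+w_1)\beta_1-\beta_3$ are $q$-forms. The first has at least $n$ distinct zeros. We may therefore assume that $\beta_1-\beta_2=s^q-s$, with $s$ and the $\beta_i$ defined over the separable closure of $k(\bar b)$.

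We check the remaining hypothesis of Lemma \ref{redei}. Applying $\partial=\partial/\partial\bar z$ to the coefficients of $\beta_1$ and $\beta_2$ gives one and the same form of degree $q+1$. This form has $2q-o(q)$ zeros, counted with multiplicity, so it vanishes. Hence
$$2\phi+\frac{\partial\bar c}{\bar c}=\frac{\partial u}u=\frac1u\frac{du}{ds}\,\partial s.$$
The left side has degree at most one. It is non-zero if $p$ is odd. It is also non-zero if $p=2$, since otherwise $\bar c$, $c$ and $u$ would be squares, whereas $u^n-1$ has simple zeros. The function $\partial s$ has bounded degree, because $z$ is a separable function of bounded degree in $s$ and $\partial z=0$. So $du/u$ has boundedly many poles, as required.

By Lemma \ref{redei}, $\beta_i=l_i^qm_i$ for $i=1,2$, with linear forms $l_i,m_i$, and $\beta_3$ is a $q$-form. Since $\beta_1-\beta_2$ has invertible matrix and $\beta_1/\beta_2$ is an $n$-th power, $\{m_1,m_2\}=\{l_1,l_2\}$ up to scalars. So there is a new coordinate $s$ with $u=s^\ell$, where $\ell=(\tq-1)/n$. Multiplying $s$ by an $\ell$-th root of unity, we get $s_0=e^{-n}$. Further, $\sigma s=\zeta/s$ with $\zeta^\ell=1$.

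Rescale $w$ by $\bar c^{\,-n/2}$, so that $w_0^2=e^{n\tq}=s_0^{-\tq}$. As $f$ is $\sigma$-invariant, the equation of $\cD_0$ becomes
\begin{equation}\label{dihedral}
s^\tq w+sw^{-1}=\beta(s),\qquad\beta(s)=\alpha(s^{\tq+1}+\rho s^\tq+\rho s+\zeta).
\end{equation}
Here the coefficient $\alpha$ of $s^{\tq+1}$ is non-zero because $s_0\ne0,\infty$. For $w=w_0$ we obtain
$$\beta(s)-s^\tq w_0-sw_0^{-1}=\alpha(s^\tq-w_0^{-2})(s-\zeta w_0^2),$$
and comparing coefficients gives $\rho=(\zeta w_0^2-1)/(w_0^2-1)$.

We claim that $\zeta=1$. Otherwise $\rho\notin k$, so $\rho^2\ne\zeta$, and the zeros of $\beta$ form $\mathbb P^1(\F_q)$ in some coordinate $s'$. These points, together with $s=0$ and $s=\infty$, are the zeros and poles of $\beta^2/s^{\tq+1}=f^2/c^n\in k(\cB)$. So $z$ takes values in $\mathbb P^1(k)$ at all of them. Since $z$ has bounded degree, it follows that $z\in k(s')$. Then $s'$ also takes values in $\mathbb P^1(k)$ at $s=0$ and $s=\infty$. The ratios of the roots of $\beta(s)$ thus lie in $k$, which forces $\rho^2/\zeta\in k$. This contradiction proves the claim, and $\rho=1$.

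Finally, put $\mu=\bar c^{\,1/2}\lambda^\ell$, $X=s\lambda^2$ and $Y=(s+1)\lambda$. Then \eqref{dihedral} reads
$$X^q+X=\alpha Y^{q+1}\ \text{ if }\tq=q,\qquad X^{q+1}+1=\alpha Y^{q+1}\ \text{ if }\tq=-q.$$
The Hermitian function field $\Omega(X,Y)$ contains $s+1/s=Y^2/X-2$. So it contains $\Omega(\cB)$ and the $\sigma$-invariant function $t/(1+u)$. It also contains $\lambda^\ell+(s\lambda)^\ell$, and therefore
$$y=\bar c^{\,1/2}\,\frac t{1+u}\,\bigl(\lambda^\ell+(s\lambda)^\ell\bigr).\qedhere$$
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is a constant $n_0(\varepsilon)$ with the following property. Let $q$ be any prime power, $\cX$ an $\F_{q^2}$-maximal curve of genus $g$, and $G$ a finite group of automorphisms of $\cX$ such that $\cX/G$ is rational. If $|G|\ge n_0(\varepsilon)$ and $g\ge\varepsilon q|G|$, then $\cX$ is a Galois subcover of $\cH_q$ over $\F_{q^2}$.
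\end{theorem}

\begin{proof}
Otherwise there is a sequence of counterexamples satisfying \eqref{hyp}. By Propositions \ref{cases}, \ref{A1}, \ref{A2}, \ref{M1} and \ref{M2}, almost all of them are covered by $\cH_q$ over an algebraically closed field. Since $q$ and $g/q$ tend to infinity, this contradicts Theorem \ref{rigid}.
\end{proof}

\begin{corollary}
For every $\varepsilon>0$ there is a constant $n_1(\varepsilon)$ with the following property. Let $\cX\to\mathbb P^1$ be a Galois cover over $\F_{q^2}$ of degree at least $n_1(\varepsilon)$, with $\cX$ maximal of genus at least two. Suppose that at least $\varepsilon q^2$ rational places split completely, or that there are at least $\varepsilon q$ branch points. Then $\cX$ is a Galois subcover of $\cH_q$.
\end{corollary}

\begin{proof}
Let $G$ be the Galois group. In the first case $q^2+1+2gq\ge\varepsilon q^2|G|$. In the second case $2g-2\ge|G|(\varepsilon q/2-2)$. Here $q\to\infty$ with $|G|$, since for each $q$ there are finitely many maximal curves of genus at least two. In both cases $g\ge\varepsilon q|G|/5$ for large $|G|$, and Theorem \ref{main} applies.
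\end{proof}

\begin{remark}
The lower bound on $|G|$ cannot be replaced by a lower bound on $q$. Let $q=q_0^\nu$ with $q_0>2$ and $\nu\ge3$ odd. The Beelen--Montanucci curve has genus $(q_0-1)(q_0q+q-q_0^2)/2$, is a Galois cover of the line with group $G=SL(2,q_0)$, and is not a Galois subcover of $\cH_q$; see \cite{BM}. Here $g\ge q|G|/(3q_0)$ for every $\nu$. Hence $n_0(\varepsilon)$ grows at least like $\varepsilon^{-3}$ as $\varepsilon\to0$.
\end{remark}

\begin{remark}
The proof gives no explicit value for $n_0(\varepsilon)$, and we do not know whether $\varepsilon^{-3}$ is its true order of magnitude. The group is used in an essential way in Section \ref{group}. The corresponding statement for non-Galois covers of the line is not proved here, and neither is a classification of all maximal curves with $g/q$ large.
\end{remark}

\end{document}
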